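\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\n}{\noindent}
\newcommand{\pf}{\n{\em Proof.}   }
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\title{Convex bodies with affinely equivalent plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs of norms on a real vector space of dimension at least three whose restrictions to each plane are isometric: they are proportional, or they are given by an explicit formula in two quadratic forms. This settles when a centrally symmetric convex body is determined by the affine types of its central plane sections, or of its plane projections.
\end{abstract}

\maketitle

\section{Introduction}

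Banach asked whether a normed space is Euclidean when all its subspaces of a fixed dimension $k\geq 2$ are isometric. Auerbach, Mazur and Ulam \cite{AMU} proved it for planes. After the work in \cite{G}, \cite{BHJM} and \cite{IMN}, the real case was completed by Lu and Yang \cite{LY}; for the complex case see \cite{BM} and \cite{DD}. Arocha, Bracho and Montejano \cite{ABM} treat two kinds of results side by side: characterizations of ellipsoids by affinely equivalent sections, and comparisons of two bodies whose corresponding sections are homothetic, in the line of Rogers \cite{R} (see also \cite{ABM2}). One question lies behind both. \emph{If each central section of a symmetric convex body $K$ is affinely equivalent to the corresponding section of another one $L$, must $L$ be a dilate of $K$?} The hypothesis of Banach's problem says that $L$ can be any linear image of $K$.

Ellipsoids are not the only exceptions. Petty and McKinney \cite{PM} found non-homothetic symmetric bodies whose plane projections are similar through a rotation by a right angle, and Gardner and Vol\v{c}i\v{c} \cite{GV} showed that these bodies need not be affinely equivalent. Polarity turns them into examples for sections. As far as we know, the exceptions had not been classified, even for similarities. For congruences, which are of interest only for non-symmetric bodies, see \cite{Ry} and \cite{Z}.

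We answer the question for plane sections, in every dimension and with no smoothness or strict convexity assumption (Theorem~\ref{main}). Two norms $p,q$ are isometric on each plane if and only if they are proportional, or
$$p^{1+\nu}q^{1-\nu}\quad\text{and}\quad p^{1-\nu}q^{1+\nu}$$
are quadratic forms for some real or imaginary $\nu\neq0$, or $pq$ and $pq\log(p/q)$ are quadratic forms. Pairs of ellipsoids are the case $\nu=1$, and the examples of Petty and McKinney belong to the limiting case $\nu=0$.

Section~2 reduces the theorem to dimension three. Sections~3 and~4 study the planes near a given one, and Section~5 assembles this information to show that $d\log p$ and $d\log q$ are rational unless $p/q$ is constant. The rational case is solved in Section~6. In Section~7 we deduce that a norm which is not real analytic is determined by its planes (Corollary~\ref{cordet}), and that the pairs of Petty and McKinney are the only non-homothetic symmetric bodies with similar plane projections (Corollary~\ref{corsim}).

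The idea of differentiating a family of isometries to obtain polynomial vector fields tangent to the unit sphere comes from Ivanov, Mamaev and Nordskova \cite{IMN}. The covariance normalization of Lemma~\ref{lemlip} is also used in \cite{LY}.

Throughout, scalars are real, \emph{Euclidean} means induced by an inner product, and identities between derivatives of Lipschitz functions are understood almost everywhere.

\section{Quadratic pairs}

Let $V$ be a vector space of dimension at least three, possibly infinite. Two norms $p,q$ on $V$ \emph{have isometric planes} if for every $2$-dimensional subspace $H$ there is a linear map $A_H:H\to H$ with $q(A_Hx)=p(x)$ for all $x\in H$. We write
$$\varphi=\log p,\qquad \psi=\log q,\qquad \delta=\varphi-\psi .$$
We call $(p,q)$ a \emph{quadratic pair} with parameter $\kappa\in\R$ if $pq\,\eta(\delta)$ is a quadratic form for every solution $\eta$ of $\eta''=\kappa\eta$.

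If $\kappa=\nu^2\neq0$, this says that $Q_\pm=p^{1\pm\nu}q^{1\mp\nu}$ are quadratic forms, real when $\kappa>0$ and complex conjugate when $\kappa<0$. Then
\begin{equation}\label{ex1}
p=Q_+^{\,a}\,Q_-^{\,b},\qquad q=Q_+^{\,b}\,Q_-^{\,a},\qquad a=\frac{\nu+1}{4\nu},\quad b=\frac{\nu-1}{4\nu}.
\end{equation}
If $\kappa=0$, it says that for some quadratic forms $Q>0$ and $Q_0$,
\begin{equation}\label{ex2}
p=\sqrt Q\,e^{Q_0/Q},\qquad q=\sqrt Q\,e^{-Q_0/Q}.
\end{equation}
Every $\kappa$ occurs with $\delta$ non-constant. Indeed, in $\R^n$, if $Q_+$ and $Q_-$ are close to $|x|^2$, or if $Q_0$ is small, these functions are $C^2$-close to a Euclidean norm on the unit sphere, so they are norms.

\begin{teo}\label{main}
Two norms on $V$ have isometric planes if and only if they are proportional or form a quadratic pair.
\end{teo}

\n\emph{Proof of sufficiency.} Let $(p,q)$ be a quadratic pair and $H$ a plane. If $\delta$ is constant on $H$, a scalar map works. Otherwise let $\delta_1>\delta_2$ be its extreme values on $H$, and let $\eta$ be the solution with $\eta(0)=0$, $\eta'(0)=1$. The binary form $pq\,\eta(\delta_1-\delta)$ is non-zero, vanishes where $\delta=\delta_1$, and is non-negative nearby. So it is the square $\lambda_1^2$ of a linear form, and $\eta>0$ on $(0,\delta_1-\delta_2]$. Likewise $pq\,\eta(\delta-\delta_2)=\lambda_2^2$, with $\lambda_2$ independent of $\lambda_1$.

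The quotient $\lambda_2^2/\lambda_1^2=\eta(\delta-\delta_2)/\eta(\delta_1-\delta)$ is a strictly increasing function of $\delta$, since the Wronskian is a positive constant. Hence the linear map $\sigma$ that interchanges $\lambda_1$ and $\lambda_2$ satisfies $\delta\circ\sigma=\delta_1+\delta_2-\delta$, and then $(pq)\circ\sigma=pq$. It follows that $q\circ\sigma$ is a constant multiple of $p$. \qed

\begin{lema}\label{lemdim}
If Theorem~\ref{main} holds in $\R^3$, it holds in every $V$.
\end{lema}

\pf Let $p,q$ have isometric planes, with $\delta$ non-constant on a plane $H$. Then $(p,q)$ is a quadratic pair on every $3$-dimensional subspace containing $H$. The parameter $\kappa$ is determined by $H$, because two different parameters would give four linearly independent binary quadratic forms.

Let $H'$ be any plane. Choose non-zero $x'\in H'$ and $x\in H$ with $\delta(x)\neq\delta(x')$, and let $H''$ be their span. Each of $H+H''$ and $H''+H'$ lies in a $3$-dimensional subspace, so $(p,q)$ is a quadratic pair on $H'$ with the same $\kappa$. Thus $pq\,\eta(\delta)$ is a quadratic form on every plane. It satisfies the parallelogram law, and is therefore a quadratic form on $V$. \qed

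\section{Sections along a band of lines}

Until the end of Section~6, $V=\R^3$ and $p,q$ have isometric planes. If one of them is Euclidean then so is the other, by the parallelogram law, and $\kappa=1$. \emph{We assume that neither is Euclidean.}

We regard $2$-dimensional subspaces as \emph{lines} of the projective plane $\mathbb P^2$, and cones as subsets of $\mathbb P^2$. A \emph{family} is a small open ball $\D$ in the space of lines, and its \emph{band} $W$ is the union of those lines. Bands are open and connected, and \emph{any two bands meet}.

Let $E(x)=x$ be the radial vector field. We have $E\varphi=1$ and $|\nabla\varphi(x)|\leq C/|x|$, and the same for $\psi$. The gradient of a convex function is continuous on the set where it exists \cite[Theorem 25.5]{Ro}. This gives the following \emph{closure principle}: if $\varphi$ or $\psi$ satisfies a first order linear equation with rational coefficients on a dense open subset of an open set, then it satisfies it on the whole open set.

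The next lemma is a measurable version of a classical fact on separately rational functions \cite[Chapter IX]{BoM}.

\begin{lema}\label{lemrat}
Let $w$ be a measurable function on an open set $O\subset\R^2$. Suppose that, on almost every line of a family $\D$, $w$ agrees almost everywhere in $O$ with a rational function of degree at most $d$. Then each point of $O\cap W$ has a neighborhood in which $w$ agrees almost everywhere with a rational function.
\end{lema}

\pf By Fubini's theorem and a projective change of coordinates, we may assume that the hypothesis holds for almost all horizontal and almost all vertical lines of a small rectangle around the point. Choose distinct $t_0,\dots,t_{2d}$ such that each $w(t_j,\cdot)$ is rational and, for almost every $y$, $w(t_j,y)$ is the value at $t_j$ of the rational function $w(\cdot,y)$. The $2d+1$ linear equations
$$a(t_j,y)\,w(t_j,y)=b(t_j,y)$$
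have a non-zero solution in polynomials $a,b$ of degree at most $d$ in $t$ over the field $\R(y)$, and necessarily $a\neq0$. For almost every $y$, the numerator of $aw-b$ has degree at most $2d$ and $2d+1$ zeros. Hence $w=b/a$. \qed

\medskip
Take affine coordinates $(t,y)$, standing for the vector $(t,y,1)$. Identify the line $H=\{y=mt+c\}$ with $\R^2$ through the first and third coordinates of $V$, and put
$$F(t,m,c)=\varphi(t,mt+c,1),\qquad G(t,m,c)=\psi(t,mt+c,1).$$
Subscripts $t,y,m,c$ denote partial derivatives. The operator $X=\partial_m-t\,\partial_c$ turns a line about one of its points, so $XF=XG=0$. Note also that $F_c=\varphi_y$.

\begin{lema}\label{lemlip}
Every non-empty open set of lines contains a family on which either all the restrictions of $p$ and $q$ are Euclidean, or $A_H$ can be chosen as a Lipschitz function of $H$.
\end{lema}

\pf Let $B_H$ and $B'_H$ be the square roots of the covariance matrices of the unit balls of $p|_H$ and $q|_H$. They are Lipschitz in $H$, and $O_H=B_H'^{-1}A_HB_H$ is orthogonal. The Fourier coefficients of $\varphi\circ B_H$ and $\psi\circ B'_H$ on the unit circle are Lipschitz too. Unless all the restrictions are Euclidean, there is a family on which the coefficients of some order $j\geq1$ do not vanish. Comparing them leaves $2j$ candidates for $O_H$, each Lipschitz in $H$ after shrinking the family. The lines on which a given candidate works form a closed set, and one of these finitely many sets has interior. \qed

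\medskip
Suppose that $A=A_H$ is Lipschitz and nowhere scalar on a family. Write $A(t,1)=r(t)\,(M(t),1)$, where $M$ is a M\"obius map other than the identity. Differentiating $F=G\circ M+\log|r|$, we get
\begin{equation}\label{first}
\begin{aligned}
F_c-G_c\circ M&=M_c\,(G_t\circ M)+r_c/r,\\
tF_c-M\,(G_c\circ M)&=M_m\,(G_t\circ M)+r_m/r .
\end{aligned}
\end{equation}
Since $F_t=M_t\,(G_t\circ M)+r_t/r$, Cramer's rule gives
\begin{equation}\label{normal}
F_c=\ell F_t+k,\qquad G_c=\ell'G_t+k',
\end{equation}
where $\ell,k,\ell',k'$ are rational in $t$, and
\begin{equation}\label{moeb}
M_c=\ell M_t-\ell'\circ M,\qquad M_m=t\ell M_t-M\,(\ell'\circ M).
\end{equation}

We need the degrees. The right hand sides of \eqref{first} are the derivatives of $\varphi|_H$ along the linear vector fields $A^{-1}A_cx$ and $A^{-1}A_mx$. Put $D=r\,(t-M)$; this is the quadratic form $\det(x,Ax)$, which vanishes at the fixed points of $M$. Eliminating $G_c$ shows that $\varphi$ is annihilated along $H$ by a field
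$$T_H=D\,\partial_y-Z,$$
where $Z$ is a homogeneous quadratic vector field on $H$. Therefore $\ell=P_3/D$ and $k=P_2/D$, with $P_j$ a polynomial in $t$ of degree at most $j$. The coefficients of $D$ are Lipschitz functions of $(m,c)$, and those of $P_j$ are bounded. The same holds for $\ell'$ and $k'$, with $A^{-1}$ in place of $A$.

\begin{prop}\label{proptri}
Every non-empty open set of lines contains a family of one of the following kinds.
\begin{enumerate}[\rm(i)]
\item \emph{Proportional:} $\delta$ is constant on $W$.
\item \emph{Rational:} $d\varphi$ and $d\psi$ are rational on $W$, and $F_t$ has at most six poles, counted with multiplicity.
\item \emph{Flat:} $A_H$ is Lipschitz and nowhere scalar, and there are non-zero homogeneous polynomial vector fields $T,T'$ on $V$, of degree at most two, with $T\varphi=T'\psi=0$ on $W$. Along almost every line, $T$ is parallel to $T_H$, and $T'$ to the corresponding field for $A^{-1}$.
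\end{enumerate}
\end{prop}

\pf If the restrictions are Euclidean, Lemma~\ref{lemrat} applied to $p^2$ and $q^2$ gives (ii). If $A_H$ is scalar on a family, we have (i). So we may assume that $A_H$ is Lipschitz and nowhere scalar.

Let $\mathcal Z$ be the set of lines on which $F_t$ is rational with at most six poles. These poles are not real, and the condition is equivalent to the same one for $G_t$. As $F_t=O(1/|t|)$, it means that the thirteen functions
\begin{equation}\label{thirteen}
t^iF_t\quad(0\leq i\leq6),\qquad t^j\quad(0\leq j\leq5)
\end{equation}
are linearly dependent. So $\mathcal Z$ is closed. If it contains a family, then \eqref{normal} shows that the gradients of $\varphi$ and $\psi$ are rational of bounded degree along almost every line, and Lemma~\ref{lemrat} gives (ii).

Otherwise take a line $H_0\notin\mathcal Z$, and coordinates in which it is $y=0$. We have $XF_c=0$ and $XF_t=F_c$. Applying $X$ to \eqref{normal} where $D\neq0$, we obtain
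\begin{equation}\label{curv}
(X\ell+\ell^2)\,F_t+(Xk+\ell k)=0 .
\end{equation}
This holds in the sense of distributions. Indeed, after integration against a test function of $t$, the computation only uses the product rule for a bounded function of $(m,c)$ times a Lipschitz one.

The expressions $D^2(X\ell+\ell^2)$ and $D^2(Xk+\ell k)$ are polynomials in $t$ of degrees at most $6$ and $5$. Their thirteen coefficients belong to $W^{-1,\infty}$ in the variables $(m,c)$, a space which is a module over the Lipschitz functions. Since the functions \eqref{thirteen} are independent on $H_0$, we can choose thirteen test functions of $t$, supported where $D\neq0$, that turn \eqref{curv} into a homogeneous linear system for these coefficients whose matrix is Lipschitz and invertible near $H_0$. Hence, near $H_0$,
$$X\ell=-\ell^2,\qquad Xk=-\ell k .$$

It follows that $w_1=\ell/(1-m\ell)$ and $w_2=k/(1-m\ell)$ are annihilated by $X$. So, near a point of $H_0$ with $D\neq0$, they are functions of $(t,y)$. They are rational of bounded degree along almost every line, hence rational by Lemma~\ref{lemrat}. The field $\partial_y-w_1\partial_t-w_2E$ is parallel to $T_H$ along almost every line near $H_0$; being an identity of rational functions, this holds on the whole line. Homogenize this field and clear denominators to get $T$, with coprime components. They remain coprime on a generic line, so $T$ has degree at most two. The same argument for $G$ gives $T'$. \qed

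\section{Flat families}

Let $K$ and $L$ be the unit balls of $p$ and $q$, and put
$$\gamma(H)=\log\frac{\operatorname{area}(L\cap H)}{\operatorname{area}(K\cap H)}=\log|\det A_H| .$$

\begin{prop}\label{propflat}
After shrinking, a flat family satisfies one of the following.
\begin{enumerate}[\rm(a)]
\item $T=g\,e+h\,E$ and $T'=g'e'+h'E$, where $e,e'$ are constant vectors and $g,h,g',h'$ are polynomials.
\item There is a real pencil of conics, spanned by $Q_1,Q_2$ and with irreducible generic member, and a linear form $\lambda$, such that $T$ is parallel to $S-\lambda E$ and $T'$ to $S+\lambda E$, where $S=\nabla Q_1\times\nabla Q_2$. Moreover, if $\sigma_H$ is the involution of $H$ that interchanges its two intersections with each conic of the pencil, then
\begin{equation}\label{anti}
\delta+\delta\circ\sigma_H=\gamma(H)\quad\text{on }H .
\end{equation}
\end{enumerate}
\end{prop}

\pf The fields $T,T'$ define rational direction fields on $\mathbb P^2$, with slopes $s,s'$, and we have $\ell=1/(m-s)$ and $\ell'=1/(m-s')$.

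If the leaves of such a field are straight, they form an algebraic curve in the dual plane. Exactly one of them passes through a generic point, so they are the lines through a fixed point $e$. If this happens for both fields, we get (a); the coefficients are polynomials because $e\wedge E$ vanishes only in codimension two. By symmetry, we may now suppose that the leaves of $s'$ are curved.

\smallskip
\n\emph{$M$ is an involution.} A M\"obius map is determined by three values, so \eqref{moeb} is an analytic differential system for $M$. After shrinking, $M$ is analytic in $(m,c)$, and we extend it to nearby complex lines.

The map that sends a point to the tangent of its leaf is dominant. Thus a generic line has a point $t_0(m,c)$, perhaps complex, of simple tangency with a leaf, and these points fill an open subset of $\mathbb C^2$. Write $\tau=\partial_mt_0-t_0\,\partial_ct_0$. Differentiating $m=s'(t_0,mt_0+c)$ gives $(s'_t+ms'_y)\,\tau=1$. So $\tau\neq0$, and $\ell'$ has a simple pole at $t_0$ with residue $-\tau$. In particular $t_0$ is a fixed point of $M$; let $\mu=M_t(t_0)$. By \eqref{moeb},
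\begin{equation}\label{pencil}
M_m-tM_c=(t-M)\,(\ell'\circ M).
\end{equation}
At $t_0$ this reads $(1-\mu)\tau=-(1-\mu)\tau/\mu$, so $\mu=\pm1$. If $\mu=1$, then $M=t+\varepsilon(t-t_0)^2+\cdots$ with $\varepsilon\neq0$, and the terms of first order in \eqref{pencil} give $-2\varepsilon\tau=\varepsilon\tau$, which is absurd. Hence $\mu=-1$ and $M$ is an involution.

By \eqref{moeb}, $\ell$ also has a pole at $t_0$. So $s=s'$ at all the tangency points, and therefore everywhere.

\smallskip
\n\emph{The leaves are conics.} Let $I$ be a holomorphic first integral near a tangency point, with $dI\neq0$. By \eqref{pencil}, the function $I(M,mM+c)$ is annihilated by $X$, so it depends only on the point $(t,y)$. It equals $I$ at the tangency points, hence everywhere nearby. Thus $M$ interchanges the two points at which a nearby leaf meets the line.

This shows that $M$ is a rational function of $(t,m,c)$. If a generic line has two tangency points, they are the fixed points of $M$ and determine it. If it has only one, then $t_0$ is rational in $(m,c)$. The Taylor coefficients of $I$, normalized by $I(t_0,y)=y$, are rational functions of the tangency point, and hence so are those of $M$ at $t_0$.

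Fix a point $x$ of a generic leaf and let $H$ turn about $x$. Then $M_H(x)$ describes an irreducible algebraic curve that contains the leaf and meets a generic line through $x$ in exactly one further point. This curve depends only on the leaf, so we may take $x$ to be a smooth point of it. It is therefore a conic.

If $Q_1,Q_2$ are two such conics, the fibers of $Q_1/Q_2$ on a generic line are the orbits of $M$. So $Q_1/Q_2$ is constant on every leaf, and the leaves are the members of a pencil. The pencil is real because $s$ is real, and we choose $Q_1,Q_2$ real.

\smallskip
\n\emph{Conclusion.} Write $A_H=e^{\gamma/2}\sigma_H$. Then $\sigma_H^2=\pm1$ and $|Q_i\circ\sigma_H|=|Q_i|$. From $\varphi=\psi\circ\sigma_H+\gamma/2$ we get \eqref{anti}, and also that $\varphi+\psi$ is invariant under $\sigma_H$. Turning $H$ about a point, we see that $\varphi+\psi-\log|Q_1|$ is locally constant along the conics. That is, $S(\varphi+\psi)=0$ on $W$.

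Let $\lambda$ be the rational function for which $S-\lambda E$ is parallel to $T$. Then $S\varphi=\lambda$ and $S\psi=-\lambda$, so $T'$ is parallel to $S+\lambda E$. The component of $S$ normal to $H$ is the Jacobian of $Q_1|_H$ and $Q_2|_H$, which is a constant multiple of $D$. Hence, along $H$, $S-\lambda E$ is a constant multiple of the quadratic field $T_H$. So $\lambda$ is linear on almost every $H\in\D$, and it is a linear form. \qed

\medskip
From now on, flat families are taken to satisfy (a) or (b).

\begin{lema}\label{lempar}
If $T$ and $T'$ are parallel, then $\gamma$ is constant on the family.
\end{lema}

\pf In case (b), $\lambda=0$, so $\delta$ is locally constant along the conics in $W$. When $H$ turns about $x$, the point $\sigma_Hx$ moves along a conic, and \eqref{anti} shows that $\gamma$ does not change.

In case (a), we may take $e=e'$ as the direction of the $y$-axis, leaving aside the lines through $e$. Then $F_c=G_c$ and $\ell=\ell'=0$. By \eqref{moeb}, $M$ does not depend on $(m,c)$, so $A_H$ is $e^{\gamma/2}$ times a fixed matrix. Now \eqref{first} becomes
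$$F_c-F_c\circ M=\gamma_c/2,\qquad tF_c-(tF_c)\circ M=\gamma_m/2 .$$
Both $F_c$ and $tF_c$ are bounded functions of $t$. Iterating $M$, we conclude that $\gamma_c=\gamma_m=0$. \qed

\begin{lema}\label{lemglob}
If $T\varphi=T'\psi=0$ on all of $V$, then the family is proportional.
\end{lema}

\pf In case (a), $\partial_e\varphi=-h/g$ on $V$, and $\deg g\leq2$. On a generic affine line $x+ue$, $u\in\R$, this derivative is bounded and asymptotic to $1/u$. So $g(e)\neq0$, and on that line $\varphi$ is $\frac12\log|g|$ plus a multiple of an arctangent plus a constant. But $\varphi-\log|u|$ tends to $\varphi(e)$ at both ends. Hence $p^2=p(e)^2\,g/g(e)$, contrary to our assumption that $p$ is not Euclidean.

In case (b), $S\varphi=\lambda$ and $S\psi=-\lambda$ on $V$, so $pq$ is constant on the integral curves of $S$. Choose the basis with $Q_2$ non-degenerate, and suppose that $Q_1$ and $Q_2$ have a common real zero in $\mathbb P^2$. An arc of $Q_2=0$ ending there lifts to an unbounded integral curve in $\{Q_2=0,\ Q_1=\pm1\}$. This is impossible for norms. By the theorem of Finsler and Calabi \cite{C}, two forms in at least three variables without common real zeros have a positive definite combination. So $Q_1$ and $Q_2$ are diagonal in a common basis of $V$.

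The field $S$ vanishes at the vectors of this basis, and $|\lambda|\leq C|S|/|x|$. Hence $\lambda=0$, and $\delta$ is constant on each non-degenerate real conic of the pencil. Then $\delta\circ\sigma_H=\delta$, and by \eqref{anti}, $\delta$ is constant on each line of the family. \qed

\section{From bands to the whole plane}

A point of $\mathbb P^2$ is \emph{singular} for $\varphi$ if it has no neighborhood on which $d\varphi$ is rational. On a connected open set without singular points, $d\varphi$ is a single rational form.

Two remarks will be needed. First, if $\varphi$ is annihilated near a singular point by two rational fields $T_1,T_2$, then they are parallel; otherwise $E\varphi=1$ would give $\nabla\varphi=(T_1\times T_2)/\det(T_1,T_2,E)$. Second, the band of a flat family contains a singular point of $\varphi$ if and only if it contains one of $\psi$. Indeed, if $d\psi$ is rational there, then $G_t$, $F_t$ and $F_c$ are rational of bounded degree on almost every line, and Lemma~\ref{lemrat} applies.

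\begin{lema}\label{lemcross}
Let $U$ be a neighborhood of a singular point $z$, and $O\subset\mathbb P^2$ a non-empty open set. There is a non-empty open set of lines, each of which meets $O$ and contains a singular point in $U$.
\end{lema}

\pf Take coordinates with origin $z$, such that $B=[-1,1]^2\subset U$ and the point at infinity of the $t$-axis lies in $O$. For some $0<\varepsilon<1$, all lines with $|m|,|c|<\varepsilon$ meet $O$. Suppose that a dense set of them contain no singular point of $B$. Near the chord that such a line cuts in $B$, $d\varphi$ is a single rational form. Any two of these chords with $|m|,|c|<\varepsilon/10$ are met by a third, with $m$ near $\varepsilon/2$ and $c$ near $0$, so they carry the same form. By the closure principle, $z$ is not singular, a contradiction. \qed

\begin{lema}\label{lemsing}
If the band $W$ of a flat family contains a singular point, then some proportional band passes through a singular point in $W$, and $\gamma$ is constant on the flat family.
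\end{lema}

\pf Suppose that no proportional band contains a singular point of $\varphi$ or $\psi$ lying in $W$. Let $O$ be a non-empty open set. By Lemma~\ref{lemcross} and Proposition~\ref{proptri}, there is a family of one of the three kinds whose band meets $O$ and contains a singular point of $\varphi$ in $W$. It is neither proportional nor rational. So it is flat, and by the first remark its field is parallel to $T$. Thus $T\varphi=0$ on a dense open set, and by the closure principle on all of $V$. In the same way $T'\psi=0$ on $V$. By Lemma~\ref{lemglob}, $W$ itself is a proportional band, a contradiction.

So $d\varphi=d\psi$ near some singular point in $W$. There $T$ and $T'$ annihilate the same function, so they are parallel, and Lemma~\ref{lempar} applies. \qed

\begin{prop}\label{propglob}
Either $p$ and $q$ are proportional, or $d\varphi$ and $d\psi$ are rational on $V$ and $F_t$ has at most six poles on a generic line.
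\end{prop}

\pf Suppose that there is a proportional family. If a band has no singular points, then $d\delta$ is rational on it and vanishes where it meets the proportional band; so it is proportional too. Together with Lemma~\ref{lemsing}, this shows that $\gamma$ is constant on every family of the three kinds. Hence $d\gamma=0$ on a dense open set of lines.

By Busemann's theorem \cite[Chapter 8]{Ga}, $u\mapsto|u|/\operatorname{area}(K\cap u^\perp)$ is a norm, and likewise for $L$. So $\gamma$ is the logarithm of a quotient of two norms, and the continuity of their gradients, as in the closure principle, shows that $\gamma$ is constant. By Funk's theorem \cite[Chapter 7]{Ga}, a body symmetric about the origin is determined by the areas of its central sections. Therefore $L$ is a dilate of $K$.

Suppose now that there is no proportional family. By Lemma~\ref{lemsing}, no rational or flat band contains a singular point. Any two of these bands meet and their union is dense, so by the closure principle $d\varphi$ and $d\psi$ are rational on $V$. The equations of a flat family would then hold on all of $V$, contradicting Lemma~\ref{lemglob}. So there is a rational family, which gives the bound on the poles. \qed

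\section{The rational case}

We now assume the second alternative of Proposition~\ref{propglob}, with $\delta$ non-constant. By the standard decomposition of closed rational forms \cite{CM},
$$d\varphi=\sum_i\rho_i\,\frac{df_i}{f_i}+d\Big(\frac{P}{\prod_i f_i^{\,j_i-1}}\Big),\qquad \sum_i\rho_i\deg f_i=1 .$$
Here the $f_i$ are irreducible complex forms, $j_i$ is the order of the pole along $f_i=0$, and the last fraction is homogeneous of degree zero. Let $\Gamma=\{\prod f_i=0\}$, let $N$ be its degree, and let $\Gamma'$ be the corresponding curve for $\psi$.

For a generic real line $H$, the map $A_H$ sends $\Gamma\cap H$ to $\Gamma'\cap H$, preserving orders and residues. These poles come in conjugate pairs and their total order is at most six. So there are three possibilities:
\begin{itemize}
\item $N=2$, with order at most three;
\item $N=4$, with simple poles, or with one double pair and one simple pair;
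\item $N=6$, with simple poles.
\end{itemize}

Since $\varphi$ is Lipschitz, $\Gamma$ has only finitely many real points. In particular, a real irreducible conic in $\Gamma$ is definite, and a line in $\Gamma$ is non-real and has exactly one real point $z$. Consider a sum of terms $\rho\log\lambda$ and $P/(\lambda\bar\lambda)^j$, where the linear forms $\lambda$ vanish at $z$ and $\deg P=2j$. In affine coordinates centered at $z$, its gradient is a sum of homogeneous terms of negative degree, so it is either zero or unbounded. This has two consequences. If $N\leq4$, then $\Gamma$ and $\Gamma'$ contain no lines, because no curved component can pass through $z$. And if the only poles of $d\delta$ are simple poles along lines, then $\delta$ is constant.

\begin{lema}\label{lemtan}
If $N\geq4$, then $\Gamma$ and $\Gamma'$ have the same non-linear components. If $N=6$, then $d\varphi$ and $d\psi$ have the same residue along each of them.
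\end{lema}

\pf On some open set of real lines, we can label the points $x_i$ of $\Gamma\cap H$ and $y_i$ of $\Gamma'\cap H$ analytically so that $y_i=A_Hx_i$ projectively. Corresponding cross ratios are equal. This persists under analytic continuation through complex lines transversal to both curves.

Let $x_1$ lie on a non-linear component $C$. The variety of pairs $(x,H)$ with $x\in C\cap H$ is irreducible. So we can continue towards a generic tangent $H_0$ of $C$ in such a way that $x_1$ and one other point, say $x_2$, tend to the point of contact, while the remaining points stay distinct. Every cross ratio $[x_1,x_2,x_i,x_j]$ degenerates, so $H_0$ is not transversal to $\Gamma'$. As the dual curve of $C$ is not a line, biduality shows that $C\subset\Gamma'$.

Moreover, exactly one pair of the $y$'s collides, and it does so on $C$. For all distinct $i,j>2$, this pair is either $\{y_1,y_2\}$ or $\{y_i,y_j\}$. If $N=6$ it must be the first. Hence $y_1\in C$, and the residues agree. \qed

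\medskip
A positive definite form $Q$ gives each line a rotation invariant probability measure. Say that $f=P/Q^j$, with $P$ a real form of degree $2j$, has \emph{order} $j$ if $Q$ does not divide $P$.

\begin{lema}\label{lemcov}
If $f$ and $g$ have positive orders, their covariance on $H$ is a rational function of $H$ whose polar curve is the dual conic of $Q$; in particular it is not identically zero. If $f$ has order two, its third central moment is not identically zero.
\end{lema}

\pf Let $Q=|x|^2$. Averaging over great circles multiplies the spherical harmonics of degree $2j$ by $c_j=(-1)^j4^{-j}\binom{2j}{j}$. So, modulo lower orders, it multiplies a function of order $j$ by $c_j$. Since $Q$ is irreducible, orders add under multiplication. If $f$ and $g$ have orders $i$ and $j$, the leading part of the covariance is $(c_{i+j}-c_ic_j)fg$, and $|c_{i+j}|>|c_ic_j|$. For order two, the leading part of the third central moment is $(c_6-3c_4c_2+2c_2^3)f^3=\frac{3}{128}f^3$. \qed

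\bigskip
\n\emph{Proof of Theorem~\ref{main}.} By Lemma~\ref{lemdim} and Proposition~\ref{propglob}, it remains to show that, in the situation of this section, $(p,q)$ is a quadratic pair.

\smallskip
\n\emph{Case $N=6$.} By Lemma~\ref{lemtan}, $d\delta$ has only simple poles along lines. So $\delta$ is constant, and this case does not occur.

\smallskip
\n\emph{Case $N=4$, with simple poles.} By Lemma~\ref{lemtan}, $\Gamma=\Gamma'$. If this curve were irreducible, both residues would be $1/4$ and $\delta$ would be constant. So it consists of two conics $Q_+,Q_-$, real or conjugate, along which $d\varphi$ has residues $a,b$ with $a+b=1/2$. The residues of $d\psi$ are the same two numbers. Since $\delta$ is not constant, they are different and appear in the opposite order. The number $\nu=1/(2(a-b))$ is real or imaginary, and
$$d\log\big(p^{1\pm\nu}q^{1\mp\nu}\big)=dQ_\pm/Q_\pm .$$
Hence $p^{1\pm\nu}q^{1\mp\nu}$ are constant multiples of $Q_\pm$, and $(p,q)$ is a quadratic pair with $\kappa=\nu^2$.

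\smallskip
\n\emph{Case $N=4$, with a double pole.} Now $\Gamma=\Gamma'$ consists of two positive definite conics, and
$$\varphi=a\log Q_1+b\log Q_2+f,\qquad \psi=a\log Q_1'+b\log Q_2'+g,$$
where $\{Q_1',Q_2'\}=\{Q_1,Q_2\}$, and $f,g$ have order one with respect to $Q_1,Q_1'$. For generic $H$, the map $A_H$ sends $Q_i|_H$ to a multiple of $Q_i'|_H$, so $f-g\circ A_H$ is constant on $H$. Thus $f$ and $g$ have the same variance on $H$, and $Q_1'=Q_1$ by Lemma~\ref{lemcov}. The function $h=Q_2/Q_1$ is then multiplied by a constant under $A_H$. This constant is $1$, because $h$ and $h\circ A_H$ have the same maximum. Hence $f-g$ has zero covariance with $h$ on every line. By Lemma~\ref{lemcov}, $\delta=f-g$ is constant, so this case does not occur.

\smallskip
\n\emph{Case $N=2$.} Here $\varphi=\frac12\log Q+f$ and $\psi=\frac12\log Q'+g$, with $Q,Q'$ positive definite. The orders of $f$ and $g$ are at most two, and are positive because the norms are not Euclidean. As before, $f-g\circ A_H$ is constant on $H$, and $f,g$ have the same central moments. Comparing variances, we may take $Q'=Q$. Equality of the variances also says that $f+g$ and $f-g$ have zero covariance, so one of them is constant. Since $\delta=f-g$ is not, $g=-f+\text{const}$. Then the third central moment of $f$ vanishes on every line, so $f$ has order one. Thus $pq$ and $pq\,\delta$ are quadratic forms, and $\kappa=0$. \qed

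\section{Uniqueness by means of sections and of projections}

An affine equivalence between centrally symmetric sets preserves their centers. So Theorem~\ref{main}, applied to gauge functions and to support functions, gives the following.

\begin{teo}\label{teobodies}
Let $K,L\subset\R^n$, $n\geq3$, be convex bodies symmetric about the origin. Their corresponding central plane sections are affinely equivalent if and only if their gauge functions are proportional or form a quadratic pair. The same holds for plane projections, with support functions in place of gauge functions.
\end{teo}

If two arbitrary convex bodies have affinely equivalent plane projections, then so do their difference bodies. Hence their width functions are proportional or form a quadratic pair.

\begin{cor}\label{cordet}
Let $p$ be a non-Euclidean norm on $\R^n$, $n\geq3$. Besides the multiples of $p$, there is up to scale at most one norm $q$ such that $p$ and $q$ have isometric planes. There is none unless $p$ is real analytic away from the origin.
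\end{cor}

\pf If $q$ is not a multiple of $p$, then $p$ is given by \eqref{ex1} with $ab\neq0$, or by \eqref{ex2}, so it is analytic. The forms involved have no real zeros, so they are irreducible. In the first case $d\varphi$ has simple poles along two quadrics, and $d\psi$ is obtained by interchanging the residues. In the second it has a double pole along $Q$, and $d\psi=dQ/Q-d\varphi$. So $p$ determines $q$ up to scale. \qed

\medskip
This contains the theorem of Auerbach, Mazur and Ulam: if all the planes of $p$ are isometric, then $q$ may be any linear image of $p$, and these give infinitely many non-proportional norms.

\begin{cor}\label{corsim}
Let $K,L\subset\R^n$, $n\geq3$, be convex bodies symmetric about the origin, whose corresponding plane projections are similar. Then either $L$ is a dilate of $K$, or there are a quadratic form $Q_0$ and a constant $c>0$ such that
$$h_K(x)=|x|\,e^{Q_0(x)/|x|^2},\qquad h_L(x)=c\,|x|\,e^{-Q_0(x)/|x|^2}.$$
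The same holds for central plane sections and gauge functions.
\end{cor}

\pf We have a quadratic pair for which every $A_H$ can be taken to be a similarity. Assume that $\delta$ is not constant. It suffices to show that $\kappa=0$ and that $pq$ is a multiple of $|x|^2$, and this can be checked on a generic $3$-dimensional subspace.

Suppose that $\kappa\neq0$. Comparing residues, $A_H$ sends $Q_+|_H$ to a multiple of $Q_-|_H$. So these two forms have the same value of $\operatorname{tr}^2/\det$. For $H=u^\perp$ this says that $N_+^2B_-=N_-^2B_+$, where
$$N_\pm(u)=(\operatorname{tr}Q_\pm)|u|^2-Q_\pm(u)$$
and $B_\pm$ is the adjugate form of $Q_\pm$. By \cite{C}, some complex multiple of $Q_+$ has positive definite real part. Then the same is true of $N_+$, which is therefore irreducible. So $N_+$ divides $N_-$, and $Q_+$ is proportional to $Q_-$. This contradicts that $\delta$ is not constant.

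Hence $\kappa=0$. For generic $H$, the map $A_H$ preserves $Q=pq$ up to scale, so it preserves $h=|x|^2/Q$; and $\delta+\delta\circ A_H$ is constant on $H$. Thus $\delta$ and $h$ have zero covariance on every line, and $h$ is constant by Lemma~\ref{lemcov}. \qed

\medskip
Our results concern planes and real scalars. The proof of sufficiency in Section~2 works equally well for complex norms and complex planes, with Hermitian forms in place of quadratic forms. This leaves a natural question: \emph{are these the only pairs of non-proportional complex norms whose restrictions to each complex plane are isometric?}

\end{document}
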